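\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,lmodern,fullpage,hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\textup{(\arabic*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Qf}{\mathfrak{Q}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\SL}{SL}

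\title{A short route to the modular framework for Knopp's functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann and Mono completed Knopp's logarithmic series over indefinite binary quadratic forms to a bimodular form. We give a short proof of their theorem by writing each summand of the completion as an integral of $dz/Q(z,1)$. No transformation law of the four constituents of the completion is needed. Working one summand at a time also gives a direct proof that their companion function of negative weight is a locally harmonic Maass form, and it yields a corrected version of its splitting into Eichler integrals.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix a positive non-square discriminant $D$ and an even integer $k\ge2$. Let $\Qc_D$ consist of the integral forms $Q=[a,b,c]$ with $b^2-4ac=D$, and let $\Qc_D^+$ be the subset with $a>0$. We abbreviate $Q(z)\coloneqq az^2+bz+c$. The variable $\tau=u+iv$ lies in the upper half-plane $\H$, and $\H^-$ is the lower half-plane.

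The series $\sum_{Q\in\Qc_D}Q(\tau)^{-\kappa}$, $\kappa\ge2$, are Zagier's cusp forms of weight $2\kappa$ \cite{Za}. Knopp \cite{Kn} and Parson \cite{Pa}, respectively, studied the variants
\[
\psi_{k+1,D}(\tau)\coloneqq\sum_{Q\in\Qc_D}\frac{L_Q(\tau)}{Q(\tau)^{k+1}},\qquad
\varphi_{k+1,D}(\tau)\coloneqq\frac12\sum_{Q\in\Qc_D}\frac{\sgn(a)}{Q(\tau)^{k+1}}=\sum_{Q\in\Qc_D^+}\frac1{Q(\tau)^{k+1}},
\]
which fail to be modular. Here $\Log$ is the principal logarithm, and for $z\in\C\setminus\R$ we put
\[
L_Q(z)\coloneqq\Log\left(\frac{z-\alpha_Q^-}{z-\alpha_Q^+}\right),\qquad
\alpha_Q^\pm\coloneqq\frac{-b\pm\sqrt D}{2a},\qquad
Q_z\coloneqq\frac{a|z|^2+b\re(z)+c}{\im(z)}.
\]
Bringmann and Mono \cite{BM} restored modularity with the help of a second variable $w\in\H^-$. They set
\[
\rho_{k+1,D}(\tau,w)\coloneqq\sum_{Q\in\Qc_D}\frac{L_Q(w)}{Q(\tau)^{k+1}},\qquad
\lambda_{k+1,D}(\tau,w)\coloneqq2i\sum_{Q\in\Qc_D}\frac{\arctan\big(Q_w/\sqrt D\big)}{Q(\tau)^{k+1}},
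\]
\begin{equation}\label{eq:Omega}
\Omega_{k+1,D}(\tau,w)\coloneqq\psi_{k+1,D}(\tau)-\rho_{k+1,D}(\tau,w)+2\pi i\varphi_{k+1,D}(\tau)+\lambda_{k+1,D}(\tau,w).
\end{equation}
Our first aim is a short proof of their main result.

\begin{thm}[{\cite[Theorem 1.1]{BM}}]\label{thm:Omega}
The following hold for $\tau\in\H$ and $w\in\H^-$.
\begin{enumerate}
\item The completion is bimodular of weight $(2k+2,0)$:
\[
\Omega_{k+1,D}(\tau+1,w+1)=\Omega_{k+1,D}(\tau,w),\qquad
\Omega_{k+1,D}\left(-\tfrac1\tau,-\tfrac1w\right)=\tau^{2k+2}\Omega_{k+1,D}(\tau,w).
\]
\item As $w\to-i\infty$, $\Omega_{k+1,D}(\tau,w)$ tends to $\psi_{k+1,D}(\tau)$.
\item As $\tau\to i\infty$, $\Omega_{k+1,D}(\tau,w)$ tends to $0$.
\item $\Omega_{k+1,D}$ is holomorphic in $\tau$ and anti-holomorphic in $w$.
\item $\Omega_{k+1,D}(\tau,\ol\tau)=0$.
\end{enumerate}
\end{thm}

All five parts are read off from the formula
\begin{equation}\label{eq:key}
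\Omega_{k+1,D}(\tau,w)=\sum_{Q\in\Qc_D}\frac{L_Q(\tau)-L_Q(\ol w)}{Q(\tau)^{k+1}}
=\sum_{Q\in\Qc_D}\frac{\sqrt D}{Q(\tau)^{k+1}}\int_\tau^{\ol w}\frac{dz}{Q(z)},
\end{equation}
in which the path lies in $\H$. So is the holomorphic version of the theorem.

\begin{cor}[{\cite[Corollary 1.2]{BM}}]\label{cor:omega}
For $\tau,z\in\H$, the function
\[
\omega_{k+1,D}(\tau,z)\coloneqq\psi_{k+1,D}(\tau)-\sum_{Q\in\Qc_D}\frac{L_Q(z)}{Q(\tau)^{k+1}}
\]
equals $\Omega_{k+1,D}(\tau,\ol z)$. It is therefore holomorphic in both variables, bimodular of weight $(2k+2,0)$, and zero for $z=\tau$. Its limits as $z\to i\infty$ and as $\tau\to i\infty$ are $\psi_{k+1,D}(\tau)$ and $0$.
\end{cor}

\begin{rmk}
The proof in \cite{BM}, the only one known to us, determines the errors to modularity of $\psi_{k+1,D}$ and $\rho_{k+1,D}$ by case distinctions on branches of the logarithm. It then cancels them using Parson's transformation law for $\varphi_{k+1,D}$. The first equality in \eqref{eq:key} is obtained there too, but only at the end, after a further branch computation. We get it at the start, from the argument of one complex number. The second equality then replaces all three transformation laws by a change of variables. The invariance of $dz/Q(z)$ that we use is the classical one behind cycle integrals (see \cite{KZ}). Completions given by an integral between the two variables also occur for false theta functions \cite{BN}.
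\end{rmk}

The second theorem of \cite{BM} concerns negative weight. Let $E_D$ be the union of the geodesics $\{\tau\in\H:Q_\tau=0\}$, $Q\in\Qc_D$, and let $\beta(x;r,s)\coloneqq\int_0^xt^{r-1}(1-t)^{s-1}dt$. Mono's local cusp form \cite{Mo} and its companion from \cite{BM} are
\[
\Lambda_{k+1,D}(\tau)\coloneqq\sum_{Q\in\Qc_D}\frac{\sgn(Q_\tau)}{Q(\tau)^{k+1}},\qquad
\Psi_{-k,D}(\tau)\coloneqq\frac12\sum_{Q\in\Qc_D}Q(\tau)^k\beta\left(\frac{Dv^2}{|Q(\tau)|^2};k+\frac12,\frac12\right).
\]
For a connected component $\Cc$ of $\H\setminus E_D$, let $\Nc_\Cc$ be the set of $Q\in\Qc_D^+$ with $Q_\tau<0$ on $\Cc$. This set is finite by Lemma \ref{lem:conv}. Pairing $Q$ with $-Q$ shows that $\Lambda_{k+1,D}$ agrees on $\Cc$ with
\begin{equation}\label{eq:LambdaC}
\Lambda_\Cc(\tau)\coloneqq2\varphi_{k+1,D}(\tau)-4\sum_{Q\in\Nc_\Cc}\frac1{Q(\tau)^{k+1}},
\end{equation}
which is holomorphic on all of $\H$. As in \cite{BM}, we normalize the Eichler integrals by
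\[
\Ec_f(\tau)\coloneqq-\frac{(2\pi i)^{2k+1}}{(2k)!}\int_\tau^{i\infty}f(z)(\tau-z)^{2k}dz,\qquad
f^*(\tau)\coloneqq\frac1{(2i)^{2k+1}}\int_{-\ol\tau}^{i\infty}\ol{f(-\ol z)}(z+\tau)^{2k}dz,
\]
and we put
\[
c_\infty\coloneqq\frac{\pi D^{k+\frac12}}{2^{2k}(2k+1)}\sum_{a\ge1}\ \sum_{\substack{0\le b<2a\\ b^2\equiv D\ (\mathrm{mod}\ 4a)}}\frac1{a^{k+1}}.
\]

\begin{thm}\label{thm:Psi}\
\begin{enumerate}
\item $\Psi_{-k,D}$ is a locally harmonic Maass form of weight $-2k$. Its singularities on $E_D$ are continuously removable, but not differentially removable.
\item On every component $\Cc$ of $\H\setminus E_D$,
\[
\Psi_{-k,D}(\tau)=2c_\infty+\frac{\pi}{2^{2k-1}}\binom{2k}{k}\sum_{Q\in\Nc_\Cc}Q(\tau)^k
-\frac{D^{k+\frac12}(2k)!}{(4\pi)^{2k+1}}\Ec_{\Lambda_\Cc}(\tau)-D^{k+\frac12}\Lambda_\Cc^*(\tau).
\]
\end{enumerate}
\end{thm}

\begin{rmks}\
\begin{enumerate}
\item Part (1) is \cite[Theorem 1.3 (1)]{BM}. Part (2) corrects \cite[Theorem 1.3 (2)]{BM}, which is also quoted in \cite{BMR,RS}. That statement has $c_\infty$ in place of $2c_\infty$, the opposite sign in the last term, and no sum over $\Nc_\Cc$, and it integrates $\Lambda_{k+1,D}$ piecewise. It does not hold as printed; see the remarks at the end of Section \ref{sec:Psi}.
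\item The shape of part (2) is that of the splitting of Bringmann, Kane, and Kohnen \cite[Theorem 7.1]{BKK}. The idea of isolating a periodic polynomial and computing it as a constant Fourier term is also theirs. Their hyperbolic Poincar\'e series, and the induction on $k$ in \cite{BM}, are replaced here by an exact splitting of each summand (Lemma \ref{lem:one}). No result of either paper is assumed.
\end{enumerate}
\end{rmks}

Section \ref{sec:prelim} contains one convergence lemma and the definitions needed for Theorem \ref{thm:Psi}. Theorem \ref{thm:Omega} and Corollary \ref{cor:omega} are proved in Section \ref{sec:Omega}, and Theorem \ref{thm:Psi} in Section \ref{sec:Psi}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Binary quadratic forms}
Since $D$ is not a square, every $Q\in\Qc_D$ has $a\neq0$. Each $\gamma\in\SL_2(\Z)$ permutes $\Qc_D$ through $Q\mapsto Q\circ\gamma$, where
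\begin{equation}\label{eq:action}
(Q\circ\gamma)(z)=j(\gamma,z)^2Q(\gamma z),\qquad j\left(\left(\begin{smallmatrix}*&*\\ r&s\end{smallmatrix}\right),z\right)\coloneqq rz+s.
\end{equation}

\begin{lemma}\label{lem:conv}\
\begin{enumerate}
\item The series $M(\tau)\coloneqq\sum_{Q\in\Qc_D}|Q(\tau)|^{-k-1}$ converges locally uniformly on $\H$, and $M(\tau)\to0$ uniformly in $u$ as $v\to\infty$.
\item Only finitely many $Q\in\Qc_D^+$ satisfy $Q_\tau\le0$ somewhere on a given compact subset of $\H$. None does so at a point with $v>\sqrt D/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The roots of $Q$ are real, so $|Q(\tau)|\ge|a|v^2$. Also $|Q(\tau)|\ge|\im Q(\tau)|=v|2au+b|$. Hence $|Q(\tau)|\gg_Rv(|a|+|b|)$ for $|u|\le R$ and $v\ge1/R$. The pair $(a,b)$ determines $Q$, and $\sum(|a|+|b|)^{-k-1}$ converges because $k+1\ge3$. As $M$ has period $1$, both claims follow.

(2) We have $4avQ_\tau=|2a\tau+b|^2-D$. So $Q_\tau\le0$ forces $2av\le\sqrt D$ and $|2au+b|\le\sqrt D$.
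\end{proof}

\subsection{Locally harmonic Maass forms}
Let $\xi_\kappa F\coloneqq2iv^\kappa\,\ol{\partial F/\partial\ol\tau}$, so that the hyperbolic Laplacian of weight $\kappa$ is $\Delta_\kappa=-\xi_{2-\kappa}\circ\xi_\kappa$. Following \cite[Section 2]{BKK}, a \emph{locally harmonic Maass form} of even weight $\kappa$ with exceptional set $E_D$ is a function $F\colon\H\to\C$ such that
\begin{enumerate}[label=(\roman*)]
\item $F(\gamma\tau)=j(\gamma,\tau)^\kappa F(\tau)$ for all $\gamma\in\SL_2(\Z)$;
\item on $\H\setminus E_D$, $F$ is real-analytic and $\Delta_\kappa F=0$;
\item on $E_D$, $F(\tau)=\frac12\lim_{\varepsilon\to0^+}(F(\tau+i\varepsilon)+F(\tau-i\varepsilon))$;
\item $F$ grows at most polynomially as $v\to\infty$.
\end{enumerate}
The singularities of $F$ are \emph{continuously removable} if $F(\tau+i\varepsilon)-F(\tau-i\varepsilon)\to0$ as $\varepsilon\to0^+$ for all $\tau\in E_D$. They are \emph{differentially removable} if the first derivatives of $F$ have this property.

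\section{Proof of Theorem \ref{thm:Omega} and of Corollary \ref{cor:omega}}\label{sec:Omega}

\begin{proof}[Proof of \eqref{eq:key}]
For $z\in\C\setminus\R$, multiplying numerator and denominator by $\ol z-\alpha_Q^+$ gives
\begin{equation}\label{eq:quot}
\frac{z-\alpha_Q^-}{z-\alpha_Q^+}=\frac{-i\im(z)}{a\,|z-\alpha_Q^+|^2}\left(\sqrt D+iQ_z\right).
\end{equation}
This number is never real. Hence $L_Q$ is holomorphic on $\C\setminus\R$ and $L_Q(\ol z)=\ol{L_Q(z)}$. Moreover
\begin{equation}\label{eq:L}
L_Q'(z)=\frac1{z-\alpha_Q^-}-\frac1{z-\alpha_Q^+}=-\frac{\sqrt D}{Q(z)},\qquad |L_Q(z)|\le\frac{\sqrt D}{|\im(z)|}.
\end{equation}
For the bound, integrate $L_Q'$ vertically from infinity, where $L_Q$ vanishes, and use $|Q(z)|\ge\im(z)^2$. By Lemma \ref{lem:conv} (1), the four series in \eqref{eq:Omega} thus converge absolutely and locally uniformly.

Now take $z=\ol w\in\H$. By \eqref{eq:quot}, $\im L_Q(z)=\arctan(Q_z/\sqrt D)-\frac\pi2\sgn(a)$, since the right-hand side lies in $(-\pi,\pi)$. As $Q_z=-Q_w$, we get
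\[
L_Q(w)-L_Q(\ol w)=-2i\im L_Q(z)=\pi i\sgn(a)+2i\arctan\left(\frac{Q_w}{\sqrt D}\right).
\]
The right-hand side is the numerator of the $Q$-th term of $2\pi i\varphi_{k+1,D}+\lambda_{k+1,D}$. Inserting this into \eqref{eq:Omega} gives the first equality in \eqref{eq:key}, and \eqref{eq:L} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Omega} and Corollary \ref{cor:omega}]
Let $\gamma\in\SL_2(\Z)$. By \eqref{eq:action} and $d(\gamma z)=j(\gamma,z)^{-2}dz$,
\[
\frac1{Q(\gamma\tau)^{k+1}}\int_{\gamma\tau}^{\gamma\ol w}\frac{dz}{Q(z)}
=\frac{j(\gamma,\tau)^{2k+2}}{(Q\circ\gamma)(\tau)^{k+1}}\int_\tau^{\ol w}\frac{dz}{(Q\circ\gamma)(z)}.
\]
Since $\gamma\ol w=\ol{\gamma w}$, summing over $Q$ proves (1). Parts (2) and (3) follow from Lemma \ref{lem:conv} (1), because \eqref{eq:key} and \eqref{eq:L} give
\[
|\Omega_{k+1,D}(\tau,w)-\psi_{k+1,D}(\tau)|\le\frac{\sqrt D\,M(\tau)}{|\im(w)|},\qquad
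|\psi_{k+1,D}(\tau)|\le\frac{\sqrt D\,M(\tau)}{v}.
\]
Each term of the locally uniformly convergent series \eqref{eq:key} is holomorphic in $\tau$ and $\ol w$, and vanishes for $\ol w=\tau$. This proves (4) and (5). The corollary is the first equality in \eqref{eq:key}, with $w=\ol z$, combined with the theorem.
\end{proof}

\section{The function \texorpdfstring{$\Psi_{-k,D}$}{Psi} and the proof of Theorem \ref{thm:Psi}}\label{sec:Psi}

In this section we drop the indices from $\Psi_{-k,D}$, $\Lambda_{k+1,D}$, and $\varphi_{k+1,D}$. We use two identities that follow directly from the definition of $Q_\tau$:
\begin{equation}\label{eq:elem}
|Q(\tau)|^2=v^2\left(Q_\tau^2+D\right),\qquad \frac{\partial Q_\tau}{\partial\ol\tau}=\frac{Q(\tau)}{2iv^2}.
\end{equation}

\subsection{Convergence}\label{sec:conv}
Put $B\coloneqq\beta(1;k+\frac12,\frac12)=\pi2^{-2k}\binom{2k}k$. Rescaling the variable of integration shows that $\beta(x;k+\frac12,\frac12)\le Bx^{k+\frac12}$ for $0\le x\le1$. So the $Q$-th term of $\Psi$ is $O(v^{2k+1}|Q(\tau)|^{-k-1})$. By Lemma \ref{lem:conv} (1), the series converges absolutely and locally uniformly, and $\Psi$ is continuous on all of $\H$.\footnote{This includes $E_D$, contrary to the second assertion of \cite[Proposition 5.1]{BM}. At a point of $E_D$, the argument of $\beta$ equals $1$ for only finitely many $Q$.}

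For $Q\in\Qc_D^+$, define
\[
h_Q(\tau)\coloneqq D^{k+\frac12}Q(\tau)^k\int_{Q_\tau}^\infty\frac{ds}{(s^2+D)^{k+1}}.
\]
By \eqref{eq:elem}, the substitution $t=D/(s^2+D)$ turns the $\beta$-factor in $\Psi$ into $2D^{k+\frac12}\int_{|Q_\tau|}^\infty(s^2+D)^{-k-1}ds$. Since $k$ is even, the joint contribution of $Q$ and $-Q$ to $\Psi(\tau)$ is therefore
\begin{equation}\label{eq:term}
2D^{k+\frac12}Q(\tau)^k\int_{|Q_\tau|}^\infty\frac{ds}{(s^2+D)^{k+1}}=
\begin{cases}
2h_Q(\tau)&\text{if }Q_\tau\ge0,\\
2BQ(\tau)^k-2h_Q(\tau)&\text{if }Q_\tau<0.
\end{cases}
\end{equation}
By Lemma \ref{lem:conv} (2), the series $H\coloneqq\sum_{Q\in\Qc_D^+}h_Q$ also converges absolutely and locally uniformly.

\subsection{Eichler integrals}
Let $f$ be holomorphic on $\H$ with $f(\tau)=O(v^{-2k-2})$ as $v\to\infty$, uniformly in $u$. This holds for $Q^{-k-1}$. It also holds for $\varphi$, which is periodic and vanishes at $i\infty$, and so decays exponentially. Put
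\[
I_f\coloneqq-\frac{D^{k+\frac12}(2k)!}{(4\pi)^{2k+1}}\Ec_f-D^{k+\frac12}f^*,\qquad K\coloneqq\frac{D^{k+\frac12}}{(2i)^{2k+1}}.
\]
The map $f\mapsto I_f$ is $\R$-linear. Replacing $z$ by $-z$ in $f^*$ gives
\begin{equation}\label{eq:I}
I_f(\tau)=K\int_{\ol\tau}^{-i\infty}\ol{f(\ol z)}(\tau-z)^{2k}dz-K\int_\tau^{i\infty}f(z)(\tau-z)^{2k}dz.
\end{equation}
The first integral is a polynomial in $\tau$ of degree at most $2k$ with anti-holomorphic coefficients, and the second is holomorphic. Hence $I_f$ is real-analytic, and differentiation yields
\begin{equation}\label{eq:dI}
\frac{\partial I_f}{\partial\ol\tau}=\frac i2D^{k+\frac12}v^{2k}\ol{f(\tau)},\qquad
\frac{\partial^{2k+1}I_f}{\partial\tau^{2k+1}}=(2k)!\,Kf(\tau).
\end{equation}

\begin{lemma}\label{lem:one}
For $Q\in\Qc_D^+$, we have $h_Q=I_{Q^{-k-1}}$ on $\H$.
\end{lemma}

\begin{proof}
By \eqref{eq:elem},
\[
\frac{\partial h_Q}{\partial\ol\tau}=-D^{k+\frac12}Q(\tau)^k\cdot\frac{Q(\tau)}{2iv^2}\cdot\frac{v^{2k+2}}{|Q(\tau)|^{2k+2}}
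=\frac i2D^{k+\frac12}\frac{v^{2k}}{Q(\ol\tau)^{k+1}}.
\]
So $h_Q-I_{Q^{-k-1}}$ is holomorphic by \eqref{eq:dI}. Let $\tau$ tend to a real number $x>\alpha_Q^+$. Then $vQ_\tau\to Q(x)>0$, so $Q_\tau\to+\infty$ and $h_Q(\tau)\to0$. Taking vertical paths in \eqref{eq:I}, dominated convergence gives
\[
I_{Q^{-k-1}}(\tau)\to-K\int_{x-i\infty}^{x+i\infty}\frac{(x-z)^{2k}}{Q(z)^{k+1}}dz.
\]
This integral vanishes, because the integrand is holomorphic and $O(|z|^{-2})$ in $\re(z)\ge x$. Thus $h_Q-I_{Q^{-k-1}}$ extends continuously by zero to $(\alpha_Q^+,\infty)$. By Schwarz reflection it vanishes identically.
\end{proof}

Summation over $Q$ does not commute with the improper integrals in \eqref{eq:I}. The defect is exactly $c_\infty$.

\begin{prop}\label{prop:sum}
We have $H=c_\infty+I_\varphi$ on $\H$.
\end{prop}

\begin{proof}
Let $J_f$ be the right-hand side of \eqref{eq:I} with the endpoints $\pm i\infty$ replaced by $\pm i$. Then $I_f-J_f$ is a polynomial of degree at most $2k$. The paths in $J_f$ are compact, so
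\[
H-J_\varphi=\sum_{Q\in\Qc_D^+}\left(h_Q-J_{Q^{-k-1}}\right).
\]
By Lemma \ref{lem:one} this is a convergent series of polynomials of degree at most $2k$, and hence a polynomial. So $H-I_\varphi$ is a polynomial as well. It has period $1$ and is therefore constant. Since $I_\varphi\to0$ uniformly as $v\to\infty$, the constant is $\lim_{v\to\infty}\int_0^1H(u+iv)\,du$.

The translations act freely on $\Qc_D^+$, and the forms with $0\le b<2a$ represent the orbits. We unfold the integral and substitute $u=vx-\frac b{2a}$ and $s=avt$. With $\delta\coloneqq\frac D{4a^2v^2}$ we have $Q(\tau)=av^2((x+i)^2-\delta)$ and $Q_\tau=av(x^2+1-\delta)$. Thus
\[
\int_0^1H(u+iv)\,du=D^{k+\frac12}\sum_{a\ge1}\ \sum_{\substack{0\le b<2a\\ b^2\equiv D\ (\mathrm{mod}\ 4a)}}\frac{m(\delta)}{a^{k+1}},
\]
where
\[
m(\delta)\coloneqq\int_\R\left((x+i)^2-\delta\right)^k\int_{x^2+1-\delta}^\infty\frac{dt}{(t^2+4\delta)^{k+1}}\,dx.
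\]
For $0\le\delta\le\frac12$ the outer integrand is $O((x^2+1)^{-k-1})$, uniformly in $\delta$. By dominated convergence and the residue at $x=-i$,
\[
\lim_{\delta\to0^+}m(\delta)=\frac1{2k+1}\int_\R\frac{dx}{(x+i)(x-i)^{2k+1}}=\frac{-2\pi i}{(2k+1)(-2i)^{2k+1}}=\frac\pi{2^{2k}(2k+1)}.
\]
As $v\to\infty$, we have $\delta\to0$ uniformly in $a$. Since $\sum_{a,b}a^{-k-1}\le2\sum_aa^{-k}<\infty$, the limit is $c_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Psi}}

\begin{proof}
(2) By \eqref{eq:term}, Lemma \ref{lem:one}, Proposition \ref{prop:sum}, and \eqref{eq:LambdaC}, we have on $\Cc$
\[
\Psi=2H+\sum_{Q\in\Nc_\Cc}\left(2BQ^k-4h_Q\right)=2c_\infty+2B\sum_{Q\in\Nc_\Cc}Q^k+I_{\Lambda_\Cc}.
\]
This is the claimed formula.

(1) Condition (i) follows from \eqref{eq:action} and its consequence $\im(\gamma\tau)/|Q(\gamma\tau)|=v/|(Q\circ\gamma)(\tau)|$. By part (2) and \eqref{eq:dI}, $\Psi$ is real-analytic on $\H\setminus E_D$, where it satisfies
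\begin{equation}\label{eq:xi}
\xi_{-2k}\Psi=D^{k+\frac12}\Lambda,\qquad
\left(\frac1{2\pi i}\frac\partial{\partial\tau}\right)^{2k+1}\Psi=-\frac{D^{k+\frac12}(2k)!}{(4\pi)^{2k+1}}\Lambda.
\end{equation}
Since $\Lambda$ is holomorphic there, (ii) follows. The continuity of $\Psi$ from Subsection \ref{sec:conv} gives (iii) and shows that the singularities are continuously removable. For $v>\sqrt D/2$ we have $\Psi=2c_\infty+2I_\varphi$, which tends to $2c_\infty$. This gives (iv).

Finally, choose $\Qf=[1,b,c]\in\Qc_D$ and let $p\coloneqq\frac12(-b+i\sqrt D)$ be the top of its geodesic. By the inequalities in the proof of Lemma \ref{lem:conv} (2), every other $Q\in\Qc_D^+$ has $Q_p>0$. By that lemma, this persists on a common neighborhood of $p$. Hence \eqref{eq:LambdaC} gives
\begin{equation}\label{eq:jump}
\lim_{\varepsilon\to0^+}\left(\Lambda(p+i\varepsilon)-\Lambda(p-i\varepsilon)\right)=\frac4{\Qf(p)^{k+1}}=-4\left(\frac2D\right)^{k+1}\ne0.
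\end{equation}
By \eqref{eq:xi}, $\partial\Psi/\partial\ol\tau$ jumps at $p$. So the singularities are not differentially removable.
\end{proof}

\begin{rmks}
We explain why \cite[Theorem 1.3 (2)]{BM} has to be changed.
\begin{enumerate}
\item The formula there implies $\Psi\to c_\infty$ as $v\to\infty$. The limit is $2c_\infty$, and $c_\infty>0$.
\item With the normalization of $f^*$ in \cite{BM}, \eqref{eq:dI} says that $\xi_{-2k}f^*=-f$. This accounts for the sign. The plus sign is correct if $2i$ is replaced by $-2i$ in the definition of $f^*$, as in \cite{LS}.
\item The sum over $\Nc_\Cc$ is not absorbed by integrating $\Lambda$ itself piecewise along vertical rays. With that convention, \eqref{eq:I} becomes
\[
-\left(\frac{\sqrt D}2\right)^{2k+1}\int_v^\infty\left(\Lambda(u+iy)(y-v)^{2k}+\ol{\Lambda(u+iy)}(y+v)^{2k}\right)dy.
\]
By \eqref{eq:jump}, the $v$-derivative of this expression jumps by $-2^{2-k}D^{k-\frac12}$ at $p$. On the vertical line through $p$ we have $\Qf_\tau=v-\frac D{4v}$, so \eqref{eq:term} shows that $\partial\Psi/\partial v$ jumps by $-2^{3-k}D^{k-\frac12}$. The two functions therefore do not differ by a constant. The same is true if the sign of the conjugated term is reversed.
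\end{enumerate}
\end{rmks}

\end{document}
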